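# The exact state spaces of multifactor Volterra models, and a necessary and sufficient condition for nonnegativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber, Bayer and Breneis showed that certain simplicial cones are state spaces for the $N$-factor lift of a nonnegative Volterra process. Assuming that the diffusion coefficient vanishes only at zero, we determine all closed state spaces. We give explicit formulas for the largest one, the smallest nontrivial one, and the support of the process at each time. For $N\ge4$ the two extreme state spaces cannot be recovered from the known cones, even by taking their intersection or closed convex hull. The classification extends to arbitrary linear lifts. It rests on a necessary and sufficient condition for a stochastic Volterra equation with a general, possibly singular, kernel to have a nonnegative solution.

## 1. Introduction

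Throughout, $b,\sigma:\mathbb R_+\to\mathbb R$ are continuous with linear growth, $\sigma(0)=0$, and
$$dZ_t=b(V_t)\,dt+\sigma(V_t)\,dW_t .$$
We study the multifactor equation in $\mathbb R^N$,
$$dY_t=-\operatorname{diag}(x)(Y_t-y_0)\,dt+\mathbf 1\,dZ_t,\qquad V_t=w^\top Y_t, \tag{1}$$
and the Volterra equation
$$V_t=g(t)+\int_0^tK(t-s)\,dZ_s. \tag{2}$$
A *solution* is a continuous weak solution on $\mathbb R_+$ with deterministic initial data. It is *nonnegative* if $V\ge0$. Uniqueness is never assumed. A *state space* is a set $D\subset\{w^\top y\ge0\}$ such that a $D$-valued solution starts from every point of $D$.

### Previous results

Abi Jaber, Bayer and Breneis [1] call an invertible matrix $Q$ *admissible* if its last row is $w^\top$, its other rows sum to zero, and $Q\operatorname{diag}(x)Q^{-1}$ has nonpositive off-diagonal entries. Their main result [1, Theorem 2.3, Corollary 2.7] assumes $x_i,w_i>0$, $b(0)\ge0$ and $w^\top y_0\ge0$. It says that a specific translate $D_Q$ of $Q^{-1}\mathbb R_+^N$ is a state space.

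Earlier, Abi Jaber and El Euch [2], building on [3], and Cuchiero and Teichmann [4] found invariant sets of input curves $g$, defined implicitly through resolvents. Section 5 of [1] argues that these two sets coincide and leaves open their computation for (1).

Alfonsi [5] characterized a deterministic nonnegativity-preserving property of kernels and used it as a sufficient condition for invariance. This was extended to weak solutions and nonconvolution kernels in [6]. Kalinin [7] proved a support theorem for regular kernels and coefficients. Attainment of zero by the square-root process is studied in [8, 9].

### What is new

These invariance results give sufficient conditions. We obtain exact ones, for each fixed pair $(b,\sigma)$ satisfying
$$\sigma(v)\ne0\quad\text{for all }v>0. \tag{N}$$
This includes the lifted and rough Heston models.

- Theorem 1 determines all admissible initial values, all closed state spaces and all marginal supports for (1).
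- Theorem 2 locates the sets $D_Q$ in this classification and shows what they miss.
- Theorem 3 extends the classification to arbitrary linear lifts, including repeated nodes and signed weights.
- Theorem 4 characterizes the existence of nonnegative solutions of (2) and gives their support in path space.
- Corollary 5 settles the computation left open in [1].

Every assertion that a set is a state space, or that a nonnegative solution exists, is proved without (N). The converses need some nondegeneracy: for $\sigma\equiv0$, any nonnegative orbit is a state space.

For the kernels treated in [2–4], the sufficiency part of Theorem 4 is essentially known. To my knowledge, the necessity part, the classification and the support theorems are new.

Several ideas come from other fields. Our coordinates are the zero-dynamics normal form of control theory [10]. The extreme cones are the reachable and observable cones of positive realization theory [11]. The double-zero obstruction in Theorem 2 is the one known for phase-type densities [12]. Condition (P) below is one half of complete positivity in the sense of Clément and Nohel [13].

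## 2. Results

### 2.1 The multifactor model

Let $N\ge2$, $n=N-1$, $0<x_1<\dots<x_N$, $w_i>0$, and let $y_0\in\mathbb R^N$ be arbitrary. Put
$$\mu=\frac{w^\top y_0}{\sum_i w_i/x_i},\qquad y^*=y_0-\mu\operatorname{diag}(x)^{-1}\mathbf 1,\qquad \theta=b(0)+\mu .$$
Then $w^\top y^*=0$, and the sets of [1] are $D_Q=y^*+Q^{-1}\mathbb R^N_+$.

The function $\gamma\mapsto\sum_i w_i/(\gamma-x_i)$ has exactly one zero $\gamma_j$ in each interval $(x_j,x_{j+1})$. Define $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_n)$ and
$$v=w^\top y,\qquad u_j=\sum_{i=1}^N\frac{w_i(y_i-y_i^*)}{\gamma_j-x_i},\qquad \rho_j=\Big(\sum_{i=1}^N\frac{w_i}{(\gamma_j-x_i)^2}\Big)^{-1}.$$
The map $y\mapsto(v,u)$ is an affine bijection (Section 7), and we identify $y$ with $(v,u)$.

Write $\overline{\operatorname{cone}}$ for the closed convex conic hull, and set
$$\mathcal M_t=\overline{\operatorname{cone}}\{e^{-s\Gamma}\mathbf 1:0\le s\le t\},\qquad \mathcal M=\overline{\operatorname{cone}}\{e^{-s\Gamma}\mathbf 1:s\ge0\},$$
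$$\mathcal P_\theta=\Big\{u\in\mathbb R^n:\ \theta+\sum_j\rho_ju_je^{-\gamma_jt}\ge0\ \text{ for all }t\ge0\Big\}.$$

**Theorem 1.** Assume (N).

(a) Equation (1) has a nonnegative solution from $y$ if and only if $y\in\mathbb R_+\times\mathcal P_\theta$. This set is nonempty if and only if $\theta\ge0$.

(b) Let $\theta\ge0$. Apart from the single point $\{y^*\}$ when $\theta=0$, the nonempty closed state spaces are exactly the sets $\mathbb R_+\times C$, where $C\subset\mathbb R^n$ is nonempty, closed, and satisfies
$$e^{-t\Gamma}C\subset C\ \ (t\ge0),\qquad C+\mathbb R_+\mathbf 1\subset C,\qquad \theta+\rho^\top u\ge0\ \text{ on }C. \tag{3}$$
The smallest such $C$ is $\mathcal M$ and the largest is $\mathcal P_\theta$.

(c) Unless $(v,u,\theta)=0$, every nonnegative solution from $(v,u)$ satisfies
$$\operatorname{supp}Y_t=\mathbb R_+\times(e^{-t\Gamma}u+\mathcal M_t)\qquad\text{for all }t>0.$$

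**Theorem 2.**

(a) The sets $D_Q$ are exactly the sets $\mathbb R_+\times C_Q$, where $C_Q$ is a full-dimensional simplicial cone satisfying (3) with $\theta=0$. In particular $\mathcal M\subset C_Q\subset\mathcal P_0$. Moreover, $\mathcal P_0\subsetneq\mathcal P_\theta$ for $\theta>0$.

(b) If $N\le3$, both $\mathcal M$ and $\mathcal P_0$ are of the form $C_Q$.

(c) If $N\ge4$, neither cone is polyhedral, and
$$\mathcal M\subsetneq\bigcap_QC_Q,\qquad \overline{\operatorname{conv}}\bigcup_QC_Q\subsetneq\mathcal P_0 .$$

**Example.** Take $x=(1,3,5,7)$, $w=(5,3,3,5)$, $y_0=0$ and $b(0)\ge0$. Then $\gamma=(2,4,6)$, $\rho=(15,18,15)/128$, and
$$\mathcal M=\{u_1\ge u_2\ge u_3\ge0,\ u_2^2\le u_1u_3\},$$
$$\mathcal P_\theta=\{128\,\theta+15u_1z+18u_2z^2+15u_3z^3\ge0\text{ for all }z\in[0,1]\}.$$
The point $y=(7,-55,115,-43)$ has $v=0$ and $\sum_j\rho_ju_jz^j=15z(1-2z)^2$, so a nonnegative solution starts there. The zero at $z=1/2$ excludes this point from every $D_Q$, by the argument of Section 7.

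### 2.2 Arbitrary linear lifts

Let $A$ be any real $N\times N$ matrix, and let $\beta,c,w\in\mathbb R^N$ satisfy $\bar w:=w^\top c>0$. Consider
$$dY_t=(\beta-AY_t)\,dt+c\,dZ_t,\qquad V_t=w^\top Y_t. \tag{4}$$
Complete $v=w^\top y$ to affine coordinates $(v,u)$ in which $u$ is constant in the direction $c$. Then (4) takes the form
$$dV=\bar w\big[(\ell(U)-\kappa V-b(0))\,dt+dZ\big],\qquad dU=(p+MU+qV)\,dt. \tag{5}$$
This defines a number $\kappa$, vectors $p,q$, a matrix $M$, and an affine function $\ell$ with linear part $\ell_0$. Let $\Phi_t$ be the flow of $\dot u=p+Mu$. For $t\ge0$ put
$$h_u(t)=\ell(\Phi_tu),\qquad \pi(t)=\ell_0(e^{tM}q),\qquad \mathcal M_t=\overline{\operatorname{cone}}\{e^{sM}q:0\le s\le t\}.$$
Finally, let $\mathcal P=\{u:h_u\ge0\}$ and $\mathcal Z=\{u:h_u\equiv0\}$.

**Theorem 3.** Assume (N).

(a) The set of initial values of nonnegative solutions of (4) is $\mathbb R_+\times\mathcal P$ if $\pi\ge0$, and $\{0\}\times\mathcal Z$ otherwise.

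(b) Every nonnegative solution from $(v,u)\notin\{0\}\times\mathcal Z$ has $\operatorname{supp}Y_t=\mathbb R_+\times(\Phi_tu+\mathcal M_t)$ for all $t>0$.

(c) The closed state spaces are exactly the sets $(\mathbb R_+\times C)\cup(\{0\}\times C_0)$, where $C\subset\{\ell\ge0\}$ and $C_0\subset\{\ell=0\}$ are closed, possibly empty, and invariant under $(\Phi_t)_{t\ge0}$, and $C+\mathbb R_+q\subset C$.

### 2.3 General kernels

Let $g$ be continuous, and let $K\in L^2_{\rm loc}(\mathbb R_+)$ satisfy:

- **(K1)** For some $H>0$ and every $T$, $\ \int_0^hK^2+\int_0^T(K(t+h)-K(t))^2dt=O(h^{2H})$ as $h\downarrow0$.
- **(K2)** $\int_0^tK>0$ for all sufficiently small $t>0$.

Condition (K1) is the usual regularity assumption of [3]. We assume no monotonicity and no resolvent of the first kind.

Define $G=g+b(0)\,(1*K)$, and define $K_\eta$ by $K_\eta+\eta K*K_\eta=K$. Consider the conditions:

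- **(P)** $K_\eta\ge0$ a.e., for every $\eta\ge0$.
- **(R)** $G=K*\nu$ a.e., for some nonnegative locally finite measure $\nu$ on $\mathbb R_+$.

If $G\equiv0$, then $V\equiv0$ solves (2). All other cases are decided as follows.

**Theorem 4.**

(a) If (P) and (R) hold, then (2) has a nonnegative solution.

(b) Assume (N) and $G\not\equiv0$. If (2) has a nonnegative solution, then (P) and (R) hold.

(c) Assume (N), and that $G$ does not vanish identically on any interval $[0,\delta]$, $\delta>0$. Then, for every $T>0$, every nonnegative solution has support $\{\phi\ge0:\phi(0)=g(0)\}$ in $C[0,T]$.

Let $\mathcal E$ be the set of continuous $g$ for which the solution of $f=g-\eta K*f$ is nonnegative on $\mathbb R_+$ for all $\eta>0$. This is the Cuchiero–Teichmann set in the formulation of [1, Section 5], on the infinite time horizon.

**Corollary 5.**

(a) Let $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ be the fractional kernel, $\frac12<\alpha<1$, and assume (N). Then (2) has a nonnegative solution if and only if
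$$t\mapsto b(0)\,t+\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}g(s)\,ds$$
is nondecreasing.

(b) In the setting of Section 2.1 with $y_0=0$ and $K(t)=\sum_iw_ie^{-x_it}$, the curve $\sum_iw_iy_ie^{-x_it}$ belongs to $\mathcal E$ if and only if $y\in\mathbb R_+\times\mathcal P_0$.

## 3. Standard tools

**(T1) Linear equations.** For $k\in L^1(0,T)$, convolution with $|k|$ has arbitrarily small norm on $L^\infty$ and on $L^1$ after weighting by $e^{-\lambda t}$ with $\lambda$ large. So for bounded measurable $a$, the equation $f=F+k*(af)$ has a unique solution in either space, depending continuously on $F$. The solution is continuous if $F$ is. Also, a bounded $f$ with $0\le f\le|k|*f$ vanishes.

**(T2) Moments and tightness** (cf. [3, Lemmas 2.4 and 3.1]). Let $I_t=\int_0^tK(t-s)(\alpha_s\,ds+\alpha'_s\,dW_s)$ with predictable integrands. For $p\ge2$ and $s,t\le T$, the Burkholder–Davis–Gundy and Minkowski inequalities give
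$$\|I_t\|_p^2\le C\int_0^tK(t-r)^2\big(\|\alpha_r\|_p^2+\|\alpha_r'\|_p^2\big)dr,$$
$$\|I_t-I_s\|_p\le C|t-s|^H\sup_{r\le T}\big(\|\alpha_r\|_p+\|\alpha'_r\|_p\big).$$
By Kolmogorov's criterion, a uniform $L^p$ bound on the integrands, with $p>1/H$, yields continuous versions whose laws are tight in $C[0,T]$.

Suppose $V=g+I$ is continuous and $|\alpha|+|\alpha'|\le L(1+|V|)$. Then localization and the weighted norm of (T1) bound $\sup_{t\le T}\|V_t\|_p$ in terms of $L,p,K,g,T$ only.

**(T3) Existence without a sign constraint.** If $b,\sigma$ are continuous with linear growth on all of $\mathbb R$, then (2) has a real-valued solution. We recall the argument, since $g$ is only continuous.

Define $(V^m,Z^m)$ by evaluating the coefficients at $V^m_{\lfloor ms\rfloor/m}$. The estimates in (T2) give uniform moment bounds and tightness. By the stochastic Fubini theorem, $1*(V^m-g)=K*Z^m$. A weak limit therefore satisfies
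$$1*(V-g)=K*Z, \tag{6}$$
and $Z-\int b(V)\,ds$ is a continuous martingale with bracket $\int\sigma(V)^2ds$. Represent it as $\int\sigma(V)\,dW$ on an extension of the space. By stochastic Fubini again, (6) is equivalent to (2).

**(T4) Change of drift.** Under (N), $1/\sigma$ is bounded on compact subsets of $(0,\infty)$. Consider a predictable set of times in $[0,T]$ on which $V$ lies in a fixed such compact set. By Girsanov's theorem with bounded integrand, an equivalent change of measure replaces $b(V)$ on this set by any bounded predictable drift.

**(T5) Titchmarsh's theorem** [14]. If $k,f\in L^1(0,T)$, $k*f=0$ on $(0,T)$, and $k$ is not a.e. zero on any $(0,\delta)$, then $f=0$ a.e. By (K2) this applies to $k=K$, with two consequences.

First, $K*\nu$ determines a locally finite signed measure $\nu$: take $f=1*\nu$. Second, $K*L^1$ is dense in $L^1(0,T)$, because any $\phi\in L^\infty$ annihilating it satisfies $K*\phi(T-\cdot)=0$.

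## 4. The nonnegativity criterion

### Proof of Theorem 4(a)

Extend the coefficients by $b(v)=b(0)$ and $\sigma(v)=0$ for $v<0$, and take a solution from (T3). We show that $V\ge0$.

By (P), $K=K_0\ge0$. So $G\ge0$ by (R) and continuity, and $V_0=G(0)\ge0$. Put
$$S_t=Z_t-b(0)t+\nu([0,t]).$$
By (6) and (R), $1*V=K*S$. A continuous local martingale is constant on intervals where its bracket is constant. Hence, almost surely, $S$ is nondecreasing on every interval on which $V<0$.

Fix such a path, and extend $V$ and $S$ by zero to negative times. The negative part $V^-$ is then continuous on $\mathbb R$.

Fix $T,\delta>0$. Take $\varepsilon$ so small that $V^-$ oscillates by less than $\delta$ on intervals of length $\varepsilon$ in $(-\infty,T]$. Let $\varphi$ be a smooth probability density supported in $(0,\varepsilon)$, and put $\xi=S*\varphi'$. Then $\xi$ is continuous, vanishes on $(-\infty,0]$, and $V*\varphi=K*\xi$. Moreover, for $t\le T$,
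$$(V*\varphi)(t)<-\delta\ \Longrightarrow\ V<0\text{ on }[t-\varepsilon,t]\ \Longrightarrow\ \xi(t)\ge0. \tag{7}$$

Let $k_1=\int_0^1K>0$ and $\zeta=\xi+2\delta/k_1$. On $[-1,T]$ define
$$F(t)=\int_{-1}^tK(t-s)\zeta(s)\,ds=(V*\varphi)(t)+\frac{2\delta}{k_1}\int_0^{t+1}K .$$
If $F(t)<\delta$, then $\zeta(t)\ge0$. For $t\le0$ this holds because $\xi(t)=0$. For $t>0$ it follows from (7), since $(V*\varphi)(t)\le F(t)-2\delta$.

Choose $\eta=\delta^{-1}\sup_{[-1,T]}|\zeta|$. Then $\zeta+\eta F\ge-\eta F^-$, both where $F\ge\delta$ and where $F<\delta$. With convolutions starting at $-1$, the definition of $K_\eta$ gives
$$F=K_\eta*(\zeta+\eta F).$$
By (P), $F^-\le\eta K_\eta*F^-$, so $F^-=0$ by (T1). Thus $V*\varphi\ge-2\delta k_1^{-1}\int_0^{T+1}K$ on $[0,T]$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

### Proof of Theorem 4(b)

Let $V$ be a nonnegative solution.

**Step 1.** *For every $T$ and every bounded measurable $a:[0,T]\to\mathbb R$, the solution of*
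$$f=G+K*(af) \tag{8}$$
*is nonnegative.*

By (T4), there is an equivalent measure $\mathbb Q_m$ under which the drift of $Z$ is $b(0)+a(t)V_t$ when $V_t\in[1/m,m]$, and $b(V_t)$ otherwise. These drifts have linear growth uniformly in $m$. By (T2), $\sup_m\sup_{t\le T}\mathbb E^{\mathbb Q_m}V_t^2<\infty$.

Taking expectations, $f_m(t)=\mathbb E^{\mathbb Q_m}V_t\ge0$ solves $f_m=G+K*(af_m+r_m)$, where
$$|r_m(t)|\le\sup_{0\le v\le1/m}|b(v)-b(0)|+\frac{\|a\|_\infty}m+C\,\mathbb E^{\mathbb Q_m}\big[(1+V_t)1_{\{V_t>m\}}\big].$$
The right side tends to zero uniformly in $t$. By (T1), $f_m\to f$, so $f\ge0$.

**Step 2: proof of (P).** Taking $a=0$ gives $G\ge0$, so $G(t_0)>0$ for some $t_0$. Fix $\eta\ge0$ and $T>t_0$. Take $\varepsilon$ so small that $G>0$ on $J=[t_0,t_0+\varepsilon]\subset[0,T]$ and $\int_0^tK\ge0$ for $t\le\varepsilon$. Put $\chi=1_J/\varepsilon$ and $a_0=-\eta1_{(t_0+\varepsilon,T]}$, and solve
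$$f_0=G+K*(a_0f_0),\qquad k=K*\chi+K*(a_0k).$$
On $[0,t_0+\varepsilon]$ we have $f_0=G$ and $k=K*\chi$. In particular, $k=0$ before $t_0$ and $k\ge0$ on $J$.

For $\lambda>0$, the function $f=f_0+\lambda k$ is therefore bounded away from zero on $J$. It solves (8) with the bounded coefficient $a=a_0+\lambda\chi/f$, where the last term is zero off $J$. Step 1 gives $f_0+\lambda k\ge0$ for all $\lambda>0$. Hence $k\ge0$ on $[0,T]$.

The equation for $k$ can be written $k+\eta K*k=K*(\chi+\eta1_Jk)$, so
$$k=K_\eta*(\chi+\eta1_Jk).$$
As $\varepsilon\to0$, we have $\|1_Jk\|_1\le\int_0^\varepsilon|K|\to0$. Thus $k\to K_\eta(\cdot-t_0)$ in $L^1(t_0,T)$. Since $T$ is arbitrary, (P) follows.

**Step 3: proof of (R).** We use the classical approximation of an excessive function by potentials. By Step 1, the solution of $f_\eta+\eta K*f_\eta=G$ is nonnegative. The function $\widetilde K=1*K$ is continuous and nondecreasing, $\widetilde K(1)>0$, and
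$$1*f_\eta+\widetilde K*(\eta f_\eta)=1*G. \tag{9}$$
Evaluating at $T+1$ gives $\widetilde K(1)\int_0^T\eta f_\eta\le\int_0^{T+1}G$.

So $f_\eta\to0$ in $L^1_{\rm loc}$ as $\eta\to\infty$, and along a subsequence $\eta f_\eta\,dt$ converges vaguely on $[0,\infty)$ to a measure $\nu\ge0$. The function $s\mapsto\widetilde K((t-s)^+)$ is continuous with compact support in $[0,\infty)$. Therefore (9) yields $\widetilde K*\nu=1*G$, which is the integrated form of (R). ∎

## 5. The support in path space

**Lemma 6.** Assume (N), and let $V$ be a nonnegative solution. Let $s<T$ and $\Omega_0\in\mathcal F_s$ with $\mathbb P(\Omega_0)>0$. Let $\psi$ be an $\mathcal F_s$-measurable element of $C[s,T]$ with $\psi>0$ and $\psi_s=V_s$ on $\Omega_0$. Then for every $\varepsilon>0$,
$$\mathbb P\Big(\Omega_0\cap\big\{\sup_{[s,T]}|V-\psi|<\varepsilon\big\}\Big)>0.$$

*Proof.* Shrinking $\varepsilon$ and $\Omega_0$, we may assume $2\varepsilon\le\psi\le1/\varepsilon$ on $\Omega_0$. Put $\Delta=V-\psi$. Let $\tau=T\wedge\inf\{t\ge s:|\Delta_t|\ge\varepsilon\}$ on $\Omega_0$, and $\tau=s$ elsewhere. Convolutions with functions on $[s,T]$ start at $s$.

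For $r\in L^1(0,T)$, let $\tilde r\in L^1(0,T)$ solve $\tilde r=r+K*r*\tilde r$. By (T4), there is an equivalent measure $\mathbb Q_r$, equal to $\mathbb P$ on $\mathcal F_s$, under which the drift of $Z$ on $(s,\tau]$ is $-\tilde r*\Delta$. This drift is bounded by $\varepsilon\|\tilde r\|_1$. Let $W^r$ be the new Brownian motion. On $\Omega_0$ define
$$F_t=\Big[g(t)+\int_0^sK(t-z)\,dZ_z-\psi_t\Big]+\int_s^tK(t-z)1_{\{z\le\tau\}}\sigma(V_z)\,dW^r_z,$$
and set $F=0$ elsewhere. Then $F$ is continuous and $F_s=0$.

On $\Omega_0$ and on the interval $[s,\tau]$, equation (2) reads $F=\Delta+K*\tilde r*\Delta$. By the definition of $\tilde r$, this gives $r*F=\tilde r*\Delta$. Hence
$$\Delta=F-(K*r)*F\qquad\text{on }[s,\tau]. \tag{10}$$

The bracketed part of $F$ is $\mathcal F_s$-measurable, so its law does not depend on $r$. In the other part, $1_{\{z\le\tau\}}\sigma(V_z)$ is bounded independently of $r$. By (T2), there is a compact set $\mathcal K\subset\{f\in C[s,T]:f(s)=0\}$ such that
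$$\mathbb Q_r(F\notin\mathcal K)<\mathbb P(\Omega_0)=\mathbb Q_r(\Omega_0)\qquad\text{for every }r.$$

We now choose $r$. By equicontinuity, $j=1_{[0,h]}/h$ with $h$ small satisfies $\|f-j*f\|_\infty<\varepsilon/2$ for all $f\in\mathcal K$. By (T5), there is $r$ with
$$\|K*r-j\|_1\sup_{f\in\mathcal K}\|f\|_\infty<\varepsilon/2.$$
On $\Omega_0\cap\{F\in\mathcal K\}$, (10) gives $|\Delta|<\varepsilon$ on $[s,\tau]$, which forces $\tau=T$. This event has positive probability under $\mathbb Q_r$, hence under $\mathbb P$. ∎

### Proof of Theorem 4(c)

The support is clearly contained in the stated set. Let $\phi$ belong to that set, and let $\varepsilon>0$. Choose $\delta\in(0,T)$ with $|\phi-g(0)|<\varepsilon$ on $[0,\delta]$.

On the event that $V$ vanishes on $[0,h]$, equation (2) gives $V=G$ on $[0,h]$ almost surely. By hypothesis, this event is null for every $h>0$. By continuity of $V$, there is therefore a rational $s\in(0,\delta)$ for which
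$$\Omega_0=\Big\{V_s>0,\ \sup_{[0,s]}|V-g(0)|<\varepsilon\Big\}$$
has positive probability. For $t\in[s,T]$ set
$$\psi_t=\max\{\phi(t)+V_s-\phi(s),\ \varepsilon\wedge V_s\}.$$
On $\Omega_0$ we have $\psi>0$, $\psi_s=V_s$ and $|\psi-\phi|\le2\varepsilon$. Lemma 6 gives $\mathbb P(\sup_{[0,T]}|V-\phi|<3\varepsilon)>0$. ∎

## 6. Proof of Theorem 3

By variation of constants, solutions of (4) from $y$ correspond to solutions of (2) with
$$K(t)=w^\top e^{-tA}c,\qquad g_y(t)=w^\top\Big(e^{-tA}y+\int_0^te^{-sA}\beta\,ds\Big).$$
This kernel is smooth with $K(0)=\bar w>0$, so (K1) and (K2) hold. Write $G_y=g_y+b(0)(1*K)$. By (5), every solution from $y=(v,u)$ satisfies
$$U_t=\Phi_tu+\int_0^te^{(t-s)M}q\,V_s\,ds. \tag{11}$$

**Condition (R).** The path $(0,\Phi_tu)$ solves the linear system (5) with the deterministic input $dZ=(b(0)-h_u)\,dt$. Hence $g_{(0,u)}+K*(b(0)-h_u)=0$. The points $(v,u)$ and $(0,u)$ differ by $(v/\bar w)c$, so
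$$G_y=K*\Big(\frac v{\bar w}\,\delta_0+h_u(t)\,dt\Big). \tag{12}$$
By (T5), condition (R) holds exactly when $y\in\mathbb R_+\times\mathcal P$. Likewise, $G_y\equiv0$ exactly when $y\in\{0\}\times\mathcal Z$. In the latter case $(0,\Phi_tu)$ solves (4).

**Condition (P).** The function $K_\eta$ equals $w^\top y(t)$, where $\dot y=-Ay-\eta\,cw^\top y$ and $y(0)=c$. Using the linear part of (5) and eliminating $u$, we get
$$K_\eta'=\bar w\big(\pi*K_\eta-(\kappa+\eta)K_\eta\big),\qquad K_\eta(0)=\bar w.$$
With $e_\eta(t)=\bar we^{-\bar w(\kappa+\eta)t}$, iteration gives
$$K_\eta=e_\eta+\sum_{k\ge1}e_\eta^{*(k+1)}*\pi^{*k}.$$
So $\pi\ge0$ implies (P).

Conversely, let $\eta\to\infty$. Then $\|e_\eta\|_1=1/(\kappa+\eta)$, so the terms with $k\ge2$ sum to $O(\eta^{-3})$ locally uniformly. Also $\eta^2e_\eta*e_\eta$ is an approximate identity. Hence $\eta^2K_\eta(t)\to\pi(t)$ for $t>0$, and (P) implies $\pi\ge0$.

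**Part (a)** now follows from Theorem 4(a) and (b).

**Part (b).** The function $G_y$ is analytic and not identically zero, so Theorem 4(c) applies. By (11), $Y_t$ is a continuous function of the path of $V$. Its support is therefore the closure of
$$\Big\{\Big(\phi(t),\ \Phi_tu+\int_0^te^{(t-s)M}q\,\phi(s)\,ds\Big):\ \phi\in C[0,t],\ \phi\ge0,\ \phi(0)=v\Big\}.$$
Every finite nonnegative measure on $[0,t]$ is a weak limit of such measures $\phi\,ds$, even with $\phi(t)\ge0$ prescribed. So the closure is $\mathbb R_+\times(\Phi_tu+\mathcal M_t)$.

**Part (c).** We first note that a closed set $C$ is $\Phi$-invariant with $C+\mathbb R_+q\subset C$ if and only if
$$\Phi_t(C)+\mathcal M_t\subset C\qquad\text{for all }t>0. \tag{13}$$
Indeed, alternating the flow with translations along $q$ produces every point $\Phi_tu+\sum_i\lambda_ie^{s_iM}q$ with $\lambda_i\ge0$ and $s_i\in[0,t]$. Taking closures gives (13). Conversely, (13) gives $\Phi_tu+\lambda q\in C$ for $u\in C$ and $\lambda\ge0$. Taking $\lambda=0$, or letting $t\to0$, gives the two properties.

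*The listed sets are state spaces.* Invariance gives $C\subset\mathcal P$ and $C_0\subset\mathcal Z$. From a point of $\{0\}\times C_0$, use the solution $(0,\Phi_tu)$. If $u\in C$, then
$$h_u(t)+\lambda\pi(t)=\ell(\Phi_t(u+\lambda q))\ge0\qquad\text{for all }\lambda\ge0,$$
so $\pi\ge0$. By Theorem 4(a), a nonnegative solution starts from each point of $\mathbb R_+\times C$. By (11) and (13), every such solution stays in $\mathbb R_+\times C$. This argument does not use (N).

*There are no others.* Let $D$ be a closed state space, and define the closed sets
$$C=\{u:\mathbb R_+\times\{u\}\subset D\},\qquad C_0=\{u\in\mathcal Z:(0,u)\in D\}.$$
Let $(v,u)\in D\setminus(\{0\}\times\mathcal Z)$. Part (a) gives $u\in\mathcal P$. Part (b), applied to a $D$-valued solution, gives $\Phi_tu+\mathcal M_t\subset C$ for $t>0$. Letting $t\to0$ shows that $u\in C$. Hence
$$D=(\mathbb R_+\times C)\cup(\{0\}\times C_0).$$
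Applying the same facts to $(1,u)$ with $u\in C$ gives $C\subset\mathcal P$ and (13).

It remains to prove that $C_0$ is invariant. Fix a path of a $D$-valued solution from $(0,u)$, where $u\in C_0$, and let $\tau=\inf\{t:V_t>0\}$. For $t<\tau$ we have $(0,\Phi_tu)=Y_t\in D$. If $\tau<\infty$, then $\Phi_\tau u=U_\tau$ is a limit of points $U_t$ with $V_t>0$, and these lie in $C$. So $\Phi_tu\in C$ for all $t\ge\tau$. In both cases $(0,\Phi_tu)\in D$ for all $t$. Since $\mathcal Z$ is invariant, $\Phi_tu\in C_0$. ∎

## 7. Proofs of the remaining results

### Proof of Theorem 1

Equip $\mathbb R^N$ with the inner product $\langle y,y'\rangle=\sum_iw_iy_iy_i'$, for which $A=\operatorname{diag}(x)$ is symmetric. The vectors $d_j=((\gamma_j-x_i)^{-1})_i$ satisfy
$$\langle d_j,\mathbf 1\rangle=0,\qquad Ad_j=\gamma_jd_j-\mathbf 1,\qquad \langle d_j,d_j\rangle=1/\rho_j.$$
Symmetry gives $\gamma_j\langle d_j,d_k\rangle=\gamma_k\langle d_j,d_k\rangle$. So $\mathbf 1,d_1,\dots,d_n$ is an orthogonal basis. Since $v=\langle\mathbf 1,y-y^*\rangle$ and $u_j=\langle d_j,y-y^*\rangle$, we get
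$$y=y^*+\frac v{\bar w}\mathbf 1+\sum_j\rho_ju_jd_j,\qquad \bar w=\sum_iw_i.$$

Equation (1) reads $dY=-A(Y-y^*)\,dt+\mathbf 1(\mu\,dt+dZ)$. Taking inner products with the basis vectors gives
$$dV=\bar w\big[(\mu+\rho^\top U-\kappa V)\,dt+dZ\big],\qquad dU=(-\Gamma U+\mathbf 1V)\,dt, \tag{14}$$
where $\kappa=\bar w^{-2}\sum_iw_ix_i$. This is (5) with $p=0$, $M=-\Gamma$, $q=\mathbf 1$ and $\ell(u)=\theta+\rho^\top u$.

Thus $\pi(t)=\sum_j\rho_je^{-\gamma_jt}>0$ and $\mathcal P=\mathcal P_\theta$. By linear independence of exponentials, $\mathcal Z=\{0\}$ if $\theta=0$, and $\mathcal Z=\emptyset$ otherwise. The set $\mathcal P_\theta$ contains $0$ if $\theta\ge0$, and letting $t\to\infty$ shows that it is empty if $\theta<0$. Theorem 3 now gives everything except the last sentence of (b).

Both $\mathcal M$ and $\mathcal P_\theta$ satisfy (3), since $\rho_j>0$ and $\theta\ge0$. Let $C$ be any nonempty closed set satisfying (3). Invariance gives $C\subset\mathcal P_\theta$. For $u\in C$ and $t\ge s$, (13) gives $e^{-t\Gamma}u+\mathcal M_s\subset C$. Letting $t\to\infty$ and then $s\to\infty$ gives $\mathcal M\subset C$. ∎

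### Proof of Theorem 2

**(a)** Invertibility and the row conditions on $Q$ say exactly that $Q(y-y^*)=(Bu,v)$ for an invertible $n\times n$ matrix $B$. Then $D_Q=\mathbb R_+\times C_Q$ with $C_Q=B^{-1}\mathbb R_+^n$. By (14),
$$QAQ^{-1}=\begin{pmatrix}\Lambda&-B\mathbf 1\\-\bar w\rho^\top B^{-1}&\bar w\kappa\end{pmatrix},\qquad \Lambda=B\Gamma B^{-1}.$$
The matrix $\Lambda$ has nonpositive off-diagonal entries if and only if $e^{-t\Lambda}\ge0$ entrywise for all $t\ge0$. Admissibility therefore means $e^{-t\Lambda}\ge0$, $B\mathbf 1\ge0$ and $\rho^\top B^{-1}\ge0$. These are the three conditions in (3) for $C_Q$ with $\theta=0$.

For $\theta>0$, the point $-\theta\mathbf 1/\sum_j\rho_j$ lies in $\mathcal P_\theta\setminus\mathcal P_0$.

**(b)** By linear independence of exponentials, $\mathcal M$ spans $\mathbb R^n$ and $\mathcal P_0$ contains no line. Since $\mathcal M\subset\mathcal P_0$, both are pointed closed convex cones with nonempty interior. In dimension $n\le2$ such cones are simplicial, so (a) applies.

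**(c)** For $\lambda>0$, let $\mathcal C_\lambda$ be the family of closed convex cones $C$ that satisfy (3) with $\theta=0$ and also $(\lambda-\Gamma)C\subset C$.

*Every $C_Q$ belongs to $\mathcal C_\lambda$ for the same value $\lambda=\operatorname{tr}\Gamma$.* We have $\Lambda^{-1}=\int_0^\infty e^{-t\Lambda}dt\ge0$. Hence
$$1=(\Lambda\Lambda^{-1})_{ii}\le\Lambda_{ii}(\Lambda^{-1})_{ii},$$
so all $\Lambda_{ii}$ are positive. Each is then at most $\operatorname{tr}\Lambda=\lambda$, and $\lambda-\Lambda\ge0$ entrywise.

*Every polyhedral cone $C$ satisfying (3) with $\theta=0$ belongs to some $\mathcal C_\lambda$.* For each of its finitely many generators $z$, the vector $-\Gamma z=\lim_{t\downarrow0}(e^{-t\Gamma}z-z)/t$ lies in the closed set $C+\mathbb Rz$. So $(\lambda-\Gamma)z\in C$ for all large $\lambda$.

Both assertions of (c) now follow if we prove that, for every $\lambda$, the members of $\mathcal C_\lambda$ share a point outside $\mathcal M$, and their closed convex hull omits a point of $\mathcal P_0$.

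Since $n\ge3$, we can put $a=\gamma_2-\gamma_1$, $a'=\gamma_3-\gamma_2$ and
$$f(t)=e^{-\gamma_2t}\big[a'e^{a(t-1)}+ae^{-a'(t-1)}-a-a'\big]=:\sum_{j=1}^n\alpha_je^{-\gamma_jt}.$$
The bracket is strictly convex with a double zero at $t=1$. So $f\ge0$ and $f(0)>0=f(1)$. Thus $e^{\lambda t}f(t)$ has negative derivative at some $t_1>0$. With $R=(\lambda-\Gamma)e^{-t_1\Gamma}$, this says
$$\alpha^\top R\mathbf 1<0.$$

Every $C\in\mathcal C_\lambda$ contains $\mathbf 1$ and satisfies $RC\subset C$, so it contains $R\mathbf 1$. But $R\mathbf 1\notin\mathcal M$, because $f\ge0$ implies $\alpha^\top u\ge0$ on $\mathcal M$.

Similarly, the linear functional $u\mapsto\rho^\top Ru$ is nonnegative on every $C\in\mathcal C_\lambda$. The point $(\alpha_j/\rho_j)_j$ lies in $\mathcal P_0$ because $f\ge0$, and there the functional equals $\alpha^\top R\mathbf 1<0$. ∎

### Proof of Corollary 5

**(a)** The fractional kernel satisfies (K1) and (K2). It satisfies (P) because the resolvent of a locally integrable completely monotone kernel is completely monotone [15, Theorem 5.3.1].

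The function $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$ satisfies $L*K=1$. So $G=K*\nu$ is equivalent to $(L*G)(t)=\nu([0,t])$ for a.e. $t$. The function $L*G$ is the one displayed in the corollary, and it is continuous and vanishes at $0$. Hence (R) holds exactly when it is nondecreasing. Apply Theorem 4; the case $G\equiv0$ is trivial.

**(b)** Take $b(0)=0$, so that $G=g$ and $\theta=0$. Condition (P) holds because $\pi>0$. If $g\in\mathcal E$, Step 3 in Section 4 gives $g=K*\nu$ with $\nu\ge0$. Conversely, if $g=K*\nu$ with $\nu\ge0$, the solution of $f=g-\eta K*f$ is $K_\eta*\nu\ge0$. The claim now follows from (12) and (T5). ∎
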